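\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title[Optimal Gaussian decay]{Optimal Gaussian decay for nonlinear
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Escauriaza, Kenig, Ponce and Vega asked whether standing waves, which decay
exponentially, have the strongest possible decay at two different times among
solutions of the Schr\"odinger equation with a power nonlinearity. We show
that they do not. In every dimension, for every real power $p>1$ and for both
signs, there are solutions of any given mass whose Gaussian rates of decay are
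the critical ones in Hardy's uncertainty principle. Hence the constant in the
uniqueness theorem of these authors is optimal for each of these equations.
For $p<1+4/n$ we obtain solutions comparable to the extremal Gaussian itself.
We also prove that solutions with Gaussian decay approximate the ground state
standing wave, and that they approximate every $H^s$-solution, $s>n/2$, when
$p$ is an odd integer. The proofs rest on a fixed point argument in complex
time and on a lower bound for the complex heat flow of a cube.
\end{abstract}
\maketitle

\section{Introduction}
\label{section:introduction}
We are concerned with the spatial decay of solutions to the equation
\begin{equation}
\p_tu-i\Delta u=i\lambda|u|^{p-1}u
\quad\text{in}\quad[0,T]\times\R^n,
\label{eq:nls}
\end{equation}
where $n\geqslant1$, $T>0$, $\lambda=\pm1$, and $p>1$ is a real number.
The problem is to find out how small a nonzero solution can be as
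$|x|\to\infty$ at both of the times $0$ and $T$.

Some notation is needed. We always write $p=2q+1$. The Lebesgue and Sobolev
spaces on $\R^n$ are $L^m$ and $H^s$, the Schwartz class is $\mathscr{S}$,
and $C_0$ is the space of continuous functions vanishing at infinity. We put
$\langle x\rangle=(1+|x|^2)^{1/2}$. A pair $(\alpha,\beta)$ of positive
numbers is called \emph{critical} if $\alpha\beta=4T$. For such a pair we set
\[
a(t)=\frac{T^2}{\alpha^2t^2+\beta^2(T-t)^2},
\quad\text{so that}\quad
a(0)=\frac1{\beta^2},\quad a(T)=\frac1{\alpha^2}.
\]

For the free equation the problem is solved by Hardy's uncertainty principle
\cite{hardy}. A free wave with $u(0)=O(e^{-|x|^2/\beta^2})$ and
$u(T)=O(e^{-|x|^2/\alpha^2})$ vanishes if $\alpha\beta<4T$. If the pair is
critical, it is a Gaussian whose modulus is a multiple of $e^{-a(t)|x|^2}$ at
each time. Escauriaza, Kenig, Ponce and Vega extended the uniqueness statement
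to equations with potentials in \cite{ekpv06}, \cite{ekpv08} and
\cite{ekpv10}. The last of these papers reaches Hardy's constant.

\begin{theorem}[{\cite{ekpv10}, \cite[Theorem~3]{ekpv12}}]
\label{theorem:ekpv}
Let $V$ be a bounded function on $[0,T]\times\R^n$ such that
$\int_0^T\|V(t)\|_{L^\infty(|x|>R)}\,dt\to0$ as $R\to\infty$. Suppose that
$u\in C([0,T];L^2)$ solves $\p_tu=i(\Delta u+Vu)$ and that
\begin{equation}
e^{|x|^2/\beta^2}u(0)\in L^2,\qquad e^{|x|^2/\alpha^2}u(T)\in L^2.
\label{eq:twotimes}
\end{equation}
If $\alpha\beta<4T$, then $u=0$.
\end{theorem}

This applies, with $V=\lambda|u|^{p-1}$, to every solution
$u\in C([0,T];L^2\cap C_0)$ of \eqref{eq:nls}. On the other side, the
familiar localized solutions of \eqref{eq:nls} are the standing waves
$e^{it}Q$, where $\lambda=1$ and
\begin{equation}
\Delta Q-Q+Q^p=0,\qquad Q>0,\qquad Q\in C^2\cap C_0\ \text{is radial}.
\label{eq:ground}
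\end{equation}
They exist when $(n-2)p<n+2$, and they decay only exponentially; see
\cite{strauss} and \cite{bl}. In \cite[Section~2]{ekpv12} it is posed as an
open question whether these standing waves have the strongest possible decay
at two different times.

The examples which are known to saturate Theorem~\ref{theorem:ekpv} with
$V\neq0$ use a potential designed for the purpose. It is complex-valued in
\cite{ekpv10}, accompanied by a magnetic field in the work of Cassano and
Fanelli \cite{cf}, and real-valued in the recent work of Fu and Sun
\cite{fs}. Such freedom is absent in \eqref{eq:nls}. When $p=1+4/n$, the lens
transform turns bound states in a harmonic trap into solutions of
\eqref{eq:nls} with Gaussian decay (see Kavian and Weissler \cite{kw}), but no
other power has this symmetry. For the generalized Korteweg--de Vries
equations the optimal order of decay is known, because that decay persists
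forward in time; see \cite{ekpv07}, \cite{ilp} and the survey \cite{lp}.
Gaussian decay of the data does not persist in general, even under
$e^{it\Delta}$.

The first theorem answers the question of \cite{ekpv12} for all $n$ and $p$.

\begin{theorem}
\label{theorem:main}
Let $n\geqslant1$, $p>1$, $\lambda=\pm1$, $T>0$, and let $(\alpha,\beta)$ be a
critical pair.
\begin{itemize}
\item[{\rm(i)}] For every $M>0$ there exist a solution
$u\in C^\infty([0,T];\mathscr{S})$ of \eqref{eq:nls} with $\|u(t)\|_{L^2}=M$,
and constants $C,\eta>0$, such that
\begin{equation}
C^{-1}e^{-a(t)|x|^2}\leqslant|u(t,x)|\leqslant Ce^{-a(t)|x|^2+\eta|x|}
\quad\text{in}\quad[0,T]\times\R^n.
\label{eq:main}
\end{equation}
Any $\eta>0$ may be prescribed, provided that $M$ is small enough.
\item[{\rm(ii)}] If $p<1+4/n$ and $M$ is small enough, there is such a
solution with $\eta=0$.
\end{itemize}
\end{theorem}

If $\alpha\beta>4T$, we can apply (i) to a critical pair $(\alpha',\beta')$
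with $\alpha'<\alpha$ and $\beta'<\beta$. Thus \eqref{eq:nls} has solutions of
every mass satisfying \eqref{eq:twotimes} when $\alpha\beta>4T$, and it has no
nonzero solution in $C([0,T];L^2\cap C_0)$ satisfying \eqref{eq:twotimes} when
$\alpha\beta<4T$.

The solutions built for Theorem~\ref{theorem:main} have small amplitude, even
when their mass is large. The next two theorems show that Gaussian decay has
nothing to do with smallness.

\begin{theorem}
\label{theorem:density}
Let $p$ be an odd integer, let $s>n/2$, and let $u^0\in C([0,T];H^s)$ solve
\eqref{eq:nls}. For every $\delta>0$ there exists $\beta_0>0$ with the
following property. For each critical pair with $\beta\leqslant\beta_0$ there
are a solution $u\in C^\infty([0,T];H^s)$ of \eqref{eq:nls} and constants
$C,\eta>0$ such that
\[
\|u(t)-u^0(t)\|_{H^s}\leqslant\delta,\qquad
|u(t,x)|\leqslant Ce^{-a(t)|x|^2+\eta|x|}
\]
for $t\in[0,T]$ and $x\in\R^n$.
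\end{theorem}

\begin{theorem}
\label{theorem:standing}
Let $\lambda=1$ and $p>1$, and let $Q$ satisfy \eqref{eq:ground}. For every
$T>0$ and $\delta>0$ there are a nowhere vanishing solution
$u\in C^\infty([0,T];H^2\cap C_0)$ of \eqref{eq:nls} and constants $C,b>0$
such that
\[
\|u(t)-e^{it}Q\|_{H^2}\leqslant\delta,\qquad |u(t,x)|\leqslant Ce^{-b|x|^2}
\]
for $t\in[0,T]$ and $x\in\R^n$.
\end{theorem}

Let us describe the method. For analytic gauge invariant nonlinearities,
Hayashi and Kato \cite{hk} proved that Gaussian decay of the data makes the
solution analytic in time. We use the link between the two properties in the
opposite direction. The unknown is taken to be holomorphic in a domain of
complex times which is symmetric about the real axis, and Duhamel's integral
is started from a vertex of this domain lying off the axis. Along each ray
from the vertex the equation is parabolic, and by gauge invariance the
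nonlinearity acts there as a potential. A compactly supported value at the
vertex therefore produces Gaussian decay, with rates determined by the
position of the vertex. The potential involves the solution at the conjugate
time, so the problem is of forward-backward type. On the imaginary axis it is
the system of heat equations known from quadratic mean field games
\cite{gueant}, \cite{sgu}. When $p$ is not an odd integer the nonlinearity is
singular at $0$. As in the work of Cazenave and Naumkin \cite{cn} on the real
axis, we deal with this by constructing solutions without zeros.

Section~\ref{section:kernel} contains the estimates for heat kernels, and
Section~\ref{section:complex} sets up the equation in complex time.
Theorems~\ref{theorem:main}, \ref{theorem:density} and \ref{theorem:standing}
are proved in Sections~\ref{section:critical}, \ref{section:density} and
\ref{section:standing} respectively. Section~\ref{section:remarks} records
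what is left undecided.

\section{Heat kernels with complex time}
\label{section:kernel}
We collect three lemmas on the heat kernel. The first serves for
Theorem~\ref{theorem:main}, and the other two are needed only for
Theorem~\ref{theorem:standing}. For $\re z>0$ put
\[
K_z(x)=(4\pi z)^{-n/2}e^{-|x|^2/4z},\qquad
c(z)=\frac{\re z}{|z|},\qquad \tau(z)=\frac{|z|^2}{\re z}.
\]
A direct computation gives
\begin{equation}
|K_z|=c(z)^{-n/2}K_{\tau(z)}.
\label{eq:modulus}
\end{equation}
On a ray from the origin, $c$ is constant and $\tau$ is linear. The semigroup
law for real times thus yields
\begin{equation}
|K_{(1-\sigma)z}|*K_{\tau(\sigma z)}=c(z)^{-n/2}K_{\tau(z)},
\qquad0<\sigma<1.
\label{eq:semigroup}
\end{equation}
So no part of the Gaussian rate is lost when absolute values are taken along a
ray. The following lemma says that, for the flow of a cube, the oscillation of
$K_z$ costs only a constant.

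\begin{lemma}
\label{lemma:cube}
Let $\phi$ be the Dirac mass at the origin or the characteristic function of
$[-L,L]^n$, $L>0$. For $\re z>0$ we have, everywhere in $\R^n$,
\[
c(z)^{n/2}K_{\tau(z)}*\phi\leqslant|K_z*\phi|
\leqslant c(z)^{-n/2}K_{\tau(z)}*\phi.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:modulus} it suffices to prove
$|K_z*\phi|\geqslant c(z)^n|K_z|*\phi$ for the cube. Both sides are products
over the coordinates. With $\zeta=1/4z$, we therefore have to show that
\begin{equation}
\left|\int_Ie^{-\zeta y^2}dy\right|
\geqslant\frac{\re\zeta}{|\zeta|}\int_Ie^{-y^2\re\zeta}dy
\label{eq:interval}
\end{equation}
for every compact interval $I$. We use the Enestr\"om--Kakeya argument in its
integral form (compare P\'olya \cite{polya}). Let $d$ be the distance from $0$
to $I$. The substitution $y^2=d^2+\sigma$ gives
\[
\int_Ie^{-\zeta y^2}dy
=e^{-\zeta d^2}\int_0^\infty e^{-\zeta\sigma}w(\sigma)\,d\sigma,\qquad
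w(\sigma)=\frac{\#\{y\in I:y^2=d^2+\sigma\}}{2\sqrt{d^2+\sigma}}.
\]
The function $w$ is nonincreasing and integrable on $(0,\infty)$. Hence
$\{w>\mu\}$ is, for $\mu>0$, an interval with endpoints $0$ and
$\ell(\mu)<\infty$, and
\[
\zeta\int_0^\infty e^{-\zeta\sigma}w(\sigma)\,d\sigma
=\int_0^\infty\bigl(1-e^{-\zeta\ell(\mu)}\bigr)d\mu.
\]
The real part of the right-hand side is at least
\[
\int_0^\infty\bigl(1-e^{-\ell(\mu)\re\zeta}\bigr)d\mu
=\re\zeta\int_0^\infty e^{-\sigma\re\zeta}w(\sigma)\,d\sigma,
\]
and \eqref{eq:interval} follows.
\end{proof}

To pass from exponential to Gaussian decay we use, for $S>0$, the weight
\[
\Phi_S(x)=\inf_{0<\sigma\leqslant S}\Bigl(\sigma+\frac{|x|^2}{4\sigma}\Bigr)
=\begin{cases}|x|&(|x|\leqslant2S),\\
S+|x|^2/4S&(|x|\geqslant2S).\end{cases}
\]
It satisfies $\Phi_S(x)\geqslant\max\{|x|,|x|^2/4S\}$.

\begin{lemma}
\label{lemma:weight}
Let $0\leqslant\nu<\mu$ and $\tau_0>0$. There exist $C$ and $S_0$ such that
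\[
K_\tau*e^{-\mu\Phi_S}\leqslant Ce^{-\nu\Phi_S}
\quad\text{for}\quad0<\tau\leqslant\tau_0,\quad S\geqslant S_0.
\]
\end{lemma}

\begin{proof}
Take $\theta>0$ with $(1+\theta)\nu\leqslant\mu$. The radial derivative of
$\Phi_S$ lies between $0$ and $1+|x|/2S$. Hence
\begin{align*}
\Phi_S(x)&\leqslant\Phi_S(x-y)+|y|+\frac{|x-y||y|}{2S}+\frac{|y|^2}{4S}\\
&\leqslant(1+\theta)\Phi_S(x-y)+|y|+(1+\theta^{-1})\frac{|y|^2}{4S}.
\end{align*}
For large $S$ this gives
$\nu\Phi_S(x)-\mu\Phi_S(x-y)\leqslant\nu|y|+|y|^2/8\tau_0$. The integral of
$e^{\nu|y|+|y|^2/8\tau_0}K_\tau(y)$ is bounded for $\tau\leqslant\tau_0$.
\end{proof}

The fundamental solution of $1-\Delta$ and its truncations are
\[
Y(x)=\int_0^\infty e^{-\sigma}K_\sigma(x)\,d\sigma,\qquad
Y_z(x)=\int_0^ze^{-\zeta}K_\zeta(x)\,d\zeta\qquad(x\neq0,\ \re z>0),
\]
where the second integral is taken along a segment.

\begin{lemma}
\label{lemma:tail}
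Let $D>0$ and $0<\theta<1$. There exist $C$ and $S_0$ such that
\[
C^{-1}e^{-(1+\theta)\Phi_S(x)}\leqslant|Y_{S+z}(x)|
\leqslant Ce^{-(1-\theta)\Phi_S(x)}
\]
whenever $S\geqslant S_0$, $|x|\geqslant S/4$, $\re z\geqslant0$ and
$|z|\leqslant D$.
\end{lemma}

\begin{proof}
Write $S+z=Re^{i\vartheta}$. Then $S\leqslant R\leqslant S+D$ and
$|\vartheta|\leqslant D/S$. We may assume that $S\geqslant8$ and
$\cos\vartheta\geqslant1/2$. The convex function $\sigma+|x|^2/4\sigma$ takes
its minimum $\Phi_R(x)$ over $(0,R]$ at $\sigma_0=\min\{|x|/2,R\}\geqslant1$.
For either value of $\sigma_0$ one checks that
\[
d(\sigma):=\sigma+\frac{|x|^2}{4\sigma}-\Phi_R(x)
\geqslant\frac{(\sigma-\sigma_0)^2}{\sigma},\qquad0<\sigma\leqslant R.
\]
In particular,
\begin{equation}
\frac{\sigma}{\sigma_0}+\frac{\sigma_0}{\sigma}\leqslant2+d,\qquad
|\sigma-\sigma_0|\leqslant\sqrt{Rd}.
\label{eq:d}
\end{equation}
Putting $\zeta=\sigma e^{i\vartheta}$, we find
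\begin{equation}
|Y_{S+z}(x)|=(4\pi\sigma_0)^{-n/2}e^{-\Phi_R(x)\cos\vartheta}|J|,\qquad
J=\int_0^R\Bigl(\frac{\sigma_0}{\sigma}\Bigr)^{n/2}
e^{-d\cos\vartheta}e^{i\omega}\,d\sigma,
\label{eq:J}
\end{equation}
where $\omega=(d-2(\sigma-\sigma_0))\sin\vartheta$. By \eqref{eq:d},
$|\omega|\leqslant CS^{-1/2}(2+d)$.

Let $\ell$ be the length of $\{\sigma\in(0,R]:d\leqslant1\}$. Since $d$ is
convex and vanishes at $\sigma_0$, the set $\{d\leqslant k\}$ has length at
most $k\ell$ for $k\geqslant1$. Consequently
\[
\int_0^R(2+d)^{1+n/2}e^{-d/2}\,d\sigma\leqslant C\ell.
\]
If $e^{i\omega}$ is replaced by $1$ in $J$, the resulting integral lies
between $3^{-n/2}e^{-1}\ell$ and $C\ell$ by \eqref{eq:d}, and the error is at
most $CS^{-1/2}\ell$. Thus $C^{-1}\ell\leqslant|J|\leqslant C\ell$ for large
$S$.

We have $|d'|\leqslant\langle x\rangle^2$ for $\sigma\geqslant1/2$, whence
$\langle x\rangle^{-2}\leqslant\ell\leqslant R\leqslant C|x|$. Also
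$1\leqslant\sigma_0\leqslant|x|$. So the factor $\sigma_0^{-n/2}|J|$ in
\eqref{eq:J} lies between constant multiples of two fixed powers of $|x|$.
The lemma now follows from $(S/R)\Phi_S\leqslant\Phi_R\leqslant\Phi_S$ and
$\Phi_S\geqslant|x|$, because $(S/R)\cos\vartheta\to1$ as $S\to\infty$.
\end{proof}

\section{The equation in a complex domain}
\label{section:complex}
Let $r>0$ and $t_0\in[0,T]$. We replace the time by the variable
\[
z(t)=r+i(t-t_0),
\]
and put $\Gamma=z([0,T])$. Let $\Omega$ be the open convex quadrilateral with
vertices
\[
0,\qquad z(-r),\qquad2r,\qquad z(T+r).
\]
It contains $\Gamma$, and $\sigma z\in\Omega$ whenever $z\in\Omega$ and
$0<\sigma\leqslant1$. Each vertex, and hence each point of $\Omega$, is within
distance $r$ of $\Gamma$. We set
\[
\kappa=\inf_\Omega c(z)>0,\qquad D=\sup_\Omega|z|.
\]
When a critical pair is given, we choose
\begin{equation}
r=\frac{4T^2}{\alpha^2+\beta^2},\qquad t_0=\frac{T\beta^2}{\alpha^2+\beta^2}.
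\label{eq:vertex}
\end{equation}
Then $\alpha^2t^2+\beta^2(T-t)^2=(\alpha^2+\beta^2)(r^2+(t-t_0)^2)$, and
therefore
\begin{equation}
\frac1{4\tau(z(t))}=a(t),\qquad\tau(z(t))\geqslant r.
\label{eq:rate}
\end{equation}

The reflection $z^*=2r-\bar z$ preserves $\Omega$ and $\im z$, and it fixes
the points of $\Gamma$. For a function $v$ on $\Omega\times\R^n$ we put
$v^*(z,x)=\overline{v(z^*,x)}$. If $v$ is holomorphic in $z$, then so is
$v^*$, and $vv^*=|v|^2$ on $\Gamma$. We shall solve
\begin{equation}
\p_zv-\Delta v=\lambda(vv^*)^qv\quad\text{in}\quad\Omega\times\R^n.
\label{eq:complex}
\end{equation}
If $q$ is not an integer, we consider only continuous functions $v$ without
zeros. Since $\Omega\times\R^n$ is simply connected, $vv^*$ then has a unique
continuous logarithm which is real on $\Gamma\times\R^n$, and this logarithm
defines $(vv^*)^q$. For any solution of \eqref{eq:complex}, the function
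$u(t)=v(z(t))$ solves \eqref{eq:nls}.

Let $X$ be the space of bounded continuous functions on $\Omega\times\R^n$
which are holomorphic in $z$, with the supremum norm. Using principal
branches, we put
\[
N(h)=h^{q+1}(h^*)^q\quad\text{for}\quad\|h-1\|_X\leqslant1/2.
\]
On this ball $N$ is a bounded Lipschitz map into $X$, and we let $C_q$ bound
both its norm and its Lipschitz constant. If $v=gh$ and $g$ has no zeros, then
\begin{equation}
(vv^*)^qv=(gg^*)^qg\,N(h).
\label{eq:factor}
\end{equation}
For $s\geqslant0$ let $\mathcal{H}^s$ be the space of bounded holomorphic maps
from $\Omega$ to $H^s$. It carries the equivalent norms
\[
\|f\|_{s,\Lambda}=\sup_{z\in\Omega}e^{-\Lambda|\im z|}\|f(z)\|_{H^s},
\qquad\Lambda\geqslant0,
\]
all of which are invariant under $f\mapsto f^*$. Duhamel's integral from the
vertex $0$ is
\[
\I f(z)=z\int_0^1K_{(1-\sigma)z}*f(\sigma z)\,d\sigma.
\]

\begin{lemma}
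\label{lemma:duhamel}
The operator $\I$ maps $\mathcal{H}^s$ into itself, and for $\Lambda>0$
\begin{equation}
\|\I f\|_{s,\Lambda}\leqslant(2r+\Lambda^{-1})\|f\|_{s,\Lambda}.
\label{eq:thin}
\end{equation}
The identity $(\p_z-\Delta)\I f=f$ holds for $f\in\mathcal{H}^s$. It also
holds if $f:\Omega\to L^1$ is holomorphic and
$\|f(z)\|_{L^1}=O(|z|^{-\gamma})$ as $z\to0$ for some $\gamma<1$.
\end{lemma}

\begin{proof}
Convolution with $K_\zeta$ is a contraction on $H^s$ and depends
holomorphically on $\zeta$. Thus $\I f\in\mathcal{H}^s$, and \eqref{eq:thin}
follows from
\[
|z|\int_0^1e^{-\Lambda(1-\sigma)|\im z|}d\sigma
\leqslant\re z+\Lambda^{-1}.
\]
Under either hypothesis on $f$, the Fourier transform in $x$ satisfies
\[
\widehat{\I f}(z,\xi)
=e^{-z|\xi|^2}\int_0^ze^{\zeta|\xi|^2}\hat f(\zeta,\xi)\,d\zeta.
\]
For $\xi$ in a bounded set, the integrand is holomorphic with values in
$L^2_\xi$ and is $O(|\zeta|^{-\gamma})$ near $0$ for some $\gamma<1$. By
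Cauchy's theorem the integral is a primitive of the integrand. We obtain the
identity by differentiating in $z$.
\end{proof}

\section{Solutions with critical decay}
\label{section:critical}
We now construct solutions of \eqref{eq:complex} which are comparable to the
heat flows of Lemma~\ref{lemma:cube}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Choose $r$ and $t_0$ by \eqref{eq:vertex}. Let $\phi$ be the characteristic
function of $[-L,L]^n$ for (i), and the Dirac mass for (ii). Put
\[
g=K_z*\phi,\qquad G=K_{\tau(z)}*\phi,\qquad W=(gg^*)^q.
\]
Lemma~\ref{lemma:cube} gives
\begin{equation}
0<\kappa^{n/2}G\leqslant|g|\leqslant\kappa^{-n/2}G
\quad\text{in}\quad\Omega\times\R^n,
\label{eq:gG}
\end{equation}
so that $W$ is well defined. We claim that
\begin{equation}
\sup_{z\in\Omega}|z|\int_0^1\|W(\sigma z)\|_{L^\infty}d\sigma\leqslant A,
\label{eq:A}
\end{equation}
with a finite constant $A$ independent of $L$. For the cube we have
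$G\leqslant1$, and we can take $A=D\kappa^{-nq}$. For the Dirac mass put
$\gamma=nq/2$. The hypothesis $p<1+4/n$ means that $\gamma<1$. Since
$|z^*|=|z-2r|$ and $\max\{|z|,|z^*|\}\geqslant r$, we have
\[
\|W(z)\|_{L^\infty}\leqslant(|z||z^*|)^{-\gamma}
\leqslant r^{-\gamma}\bigl(|z|^{-\gamma}+|z-2r|^{-\gamma}\bigr).
\]
Integration over a segment of length at most $D$ gives \eqref{eq:A} with
$A=4r^{-\gamma}D^{1-\gamma}/(1-\gamma)$.

\emph{Construction.} For $h\in X$ put $\mathcal{A}h=g^{-1}\I(Wgh)$. From
\eqref{eq:gG}, \eqref{eq:semigroup} and \eqref{eq:A} we get
\begin{align*}
|\I(Wgh)(z)|
&\leqslant\kappa^{-n/2}\|h\|_X\,|z|\int_0^1\|W(\sigma z)\|_{L^\infty}\,
|K_{(1-\sigma)z}|*K_{\tau(\sigma z)}*\phi\,d\sigma\\
&\leqslant\kappa^{-n}A\|h\|_XG(z)
\leqslant\kappa^{-3n/2}A\|h\|_X|g(z)|.
\end{align*}
By dominated convergence, $\mathcal{A}h$ is continuous and is holomorphic in
$z$. Hence $\mathcal{A}$ is an operator on $X$ of norm at most
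$\kappa^{-3n/2}A$. Define $\ep_0$ by
$\ep_0^{2q}\kappa^{-3n/2}AC_q=1/2$; it does not depend on $L$. For
$0\leqslant\ep\leqslant\ep_0$ the map
\[
h\longmapsto1+\lambda\ep^{2q}\mathcal{A}N(h)
\]
is a contraction of the ball $\|h-1\|_X\leqslant1/2$, and its fixed point $h$
depends continuously on $\ep$. Let $\ep>0$ and $v=\ep gh$. By
\eqref{eq:factor},
\[
v=\ep g+\I f,\qquad f=\lambda\ep^pWgN(h)=\lambda(vv^*)^qv.
\]
Locally uniformly in $z$, the function $f$ is dominated by a Gaussian, so it
is holomorphic with values in $L^1$. Moreover
$\|f(z)\|_{L^1}\leqslant C\|W(z)\|_{L^\infty}$. Lemma~\ref{lemma:duhamel}
shows that $v$ solves \eqref{eq:complex}, and we have
\begin{equation}
\tfrac12\ep\kappa^{n/2}G\leqslant|v|\leqslant\tfrac32\ep\kappa^{-n/2}G.
\label{eq:vG}
\end{equation}

\emph{Decay.} Put $u(t)=v(z(t))$ and $\tau=\tau(z(t))$. For the Dirac mass,
\eqref{eq:rate} and \eqref{eq:vG} give \eqref{eq:main} with $\eta=0$. For the
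cube, symmetry gives
\[
G(z(t),x)=e^{-a(t)|x|^2}\int_{[-L,L]^n}K_\tau(y)\cosh\frac{x\cdot y}{2\tau}\,dy.
\]
Hence \eqref{eq:main} holds with $\eta=L\sqrt n/2r$.

\emph{Regularity.} Choose $0<d\leqslant1$ so that the closed
$d^2$-neighborhood of $\Gamma$ lies in $\Omega$. Since $\phi$ is nonnegative
and compactly supported, for $z$ in this neighborhood we have
\begin{equation}
|\nabla_x\log G|\leqslant C\langle x\rangle,\qquad
|\nabla_{\re z,\im z}\log G|\leqslant C\langle x\rangle^2.
\label{eq:slow}
\end{equation}
Fix $(z_0,x_0)\in\Gamma\times\R^n$. Put $\rho=d/\langle x_0\rangle$,
$G_0=G(z_0,x_0)$ and
\[
U(\zeta,y)=G_0^{-1}v(z_0+\rho^2\zeta,x_0+\rho y),\qquad
\tilde U(\zeta,y)=\overline{U(-\bar\zeta,y)}
\]
for $|\zeta|<1$ and $|y|<1$. By \eqref{eq:vG} and \eqref{eq:slow} we have
$C^{-1}\leqslant|U|\leqslant C$, uniformly in $(z_0,x_0)$. Furthermore
\[
\Delta_yU=\p_\zeta U-\lambda\rho^2G_0^{2q}(U\tilde U)^qU,
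\]
and the coefficient $\rho^2G_0^{2q}$ is uniformly bounded. Suppose that the
$y$-derivatives of $U$ of order at most $k$ are uniformly bounded for
$|\zeta|,|y|<2^{-k}$. By Cauchy's formula in $\zeta$ and the lower bound for
$|U|$, the same is true of the right-hand side for
$|\zeta|,|y|<\frac34\,2^{-k}$. Interior estimates for the Laplacian then bound
the derivatives of order $k+1$ for $|\zeta|,|y|<2^{-k-1}$. By induction and
another use of Cauchy's formula, $u$ is smooth and
\[
|\p_t^j\nabla_x^ku(t,x)|\leqslant C_{jk}\langle x\rangle^{2j+k}G(z(t),x)
\qquad(j,k\geqslant0).
\]
Thus $u\in C^\infty([0,T];\mathscr{S})$. In particular $\|u(t)\|_{L^2}$ is
constant.

\emph{Mass.} The norm $\|u(0)\|_{L^2}$ is a continuous function of
$\ep\in[0,\ep_0]$ which vanishes only at $0$. So it takes all small positive
values, both for the Dirac mass and for each fixed $L$. For the cube,
\eqref{eq:vG} shows that its value at $\ep_0$ tends to infinity as
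$L\to\infty$. Every $M>0$ is therefore attained.
\end{proof}

\section{Approximation of large solutions}
\label{section:density}
For large solutions the contraction comes from \eqref{eq:thin}, that is, from
the thinness of $\Omega$. In this section $q$ is an integer, and zeros are
harmless.

\begin{proof}[Proof of Theorem~\ref{theorem:density}]
We may assume that $\delta\leqslant1$. Put $M=\sup_t\|u^0(t)\|_{H^s}$ and
$F(v)=\lambda(vv^*)^qv$. Since $H^s$ is an algebra, there is a constant
$C_1\geqslant1$, independent of $r$, $t_0$ and $\Lambda$, such that
\begin{equation}
\|F(v_1)-F(v_2)\|_{s,\Lambda}\leqslant C_1\|v_1-v_2\|_{s,\Lambda}
\quad\text{if}\quad\|v_1\|_{s,0},\|v_2\|_{s,0}\leqslant M+2.
\label{eq:lipschitz}
\end{equation}
Fix $\Lambda=4C_1$ and $\rho=\frac12\delta e^{-\Lambda(T+1)}$.

We first choose an approximate solution. For a function $U$ of $t$ write
\[
R_U(t)=i\p_tU(t)+\Delta U(t)+\lambda U(t)^{q+1}\overline{U(\bar t)}^{\,q}.
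\]
The function $U=K_\ep*u^0$ belongs to $C^1([0,T];H^{s+2})$, and as $\ep\to0$
we have $U\to u^0$ and $R_U\to0$ in $C([0,T];H^s)$. Polynomials in $t$ with
coefficients in $C_c^\infty(\R^n)$ are dense in $C^1([0,T];H^{s+2})$. Hence
there is such a polynomial $U$ with
\[
\|U(t)-u^0(t)\|_{H^s}<\rho,\qquad\|R_U(t)\|_{H^s}<\rho\qquad(0\leqslant t\leqslant T).
\]
Since $R_U$ is a polynomial too, there is $0<r_0\leqslant1/(8C_1)$ such that
$\|U(t)\|_{H^s}\leqslant M+1$ and $\|R_U(t)\|_{H^s}\leqslant\rho$ for all
complex $t$ within distance $r_0$ of $[0,T]$.

Put $\beta_0=2\sqrt{r_0}$. Given a critical pair with
$\beta\leqslant\beta_0$, choose $r$ and $t_0$ by \eqref{eq:vertex}. Then
$r\leqslant4T^2/\alpha^2=\beta^2/4\leqslant r_0$. Define polynomials $P$ and
$E$ in $z$ by $P(z(t))=U(t)$ and $E(z(t))=R_U(t)$. They satisfy
\[
E=F(P)-(\p_z-\Delta)P,\qquad\|P\|_{s,0}\leqslant M+1,\qquad
\|E\|_{s,0}\leqslant\rho.
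\]
On the ball $\|w\|_{s,\Lambda}\leqslant\rho$ of $\mathcal{H}^s$ we have
$\|w\|_{s,0}\leqslant\delta/2$. Since
$2r+\Lambda^{-1}\leqslant1/(2C_1)$, it follows from \eqref{eq:thin} and
\eqref{eq:lipschitz} that
\[
w\longmapsto\I\bigl(E+F(P+w)-F(P)\bigr)
\]
is a contraction of this ball. Let $w$ be its fixed point. Then $v=P+w$ solves
\eqref{eq:complex}, and $u(t)=v(z(t))$ is within $\delta$ of $u^0(t)$ in
$H^s$.

It remains to prove the decay. Put $\phi=P(0)\in C_c^\infty(\R^n)$. Duhamel's
formula gives $P=K_z*\phi+\I(\p_z-\Delta)P$, and so
\[
v=K_z*\phi+\I(Vv),\qquad V=\lambda(vv^*)^q.
\]
By the Sobolev embedding, $|V|\leqslant B$ for some constant $B$. Set
$v_0=K_z*\phi$ and $v_{k+1}=\I(Vv_k)$. Induction on $k$, with the help of
\eqref{eq:modulus} and \eqref{eq:semigroup}, gives
\begin{gather*}
|v_k(z)|\leqslant\kappa^{-n/2}\frac{(\kappa^{-n/2}B|z|)^k}{k!}\,
K_{\tau(z)}*|\phi|,\\
\Bigl\|v(z)-\sum_{j<k}v_j(z)\Bigr\|_{L^2}
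\leqslant\frac{(B|z|)^k}{k!}\|v\|_{0,0}.
\end{gather*}
Therefore $|v(z)|\leqslant CK_{\tau(z)}*|\phi|$. If $\phi$ is supported in
$\{|y|\leqslant L\}$, then \eqref{eq:rate} and the inequality
$|x-y|^2\geqslant|x|^2-2L|x|$ give the asserted bound with $\eta=L/2r$.
\end{proof}

\section{Approximation of standing waves}
\label{section:standing}
Here we must handle a large solution and exclude zeros at the same time. We
replace the tail of $Q$, which is close to a multiple of $Y$, by the
truncation studied in Lemma~\ref{lemma:tail}. We use the standard facts that
$\|Y\|_{L^1}=1$, that $Q=Y*Q^p$, and that for each $\theta>0$
\begin{equation}
Q(x)\leqslant C_\theta e^{-(1-\theta)|x|},\qquad
Y(x)\geqslant C_\theta^{-1}e^{-(1+\theta)|x|}.
\label{eq:QY}
\end{equation}
The bound for $Q$ follows from \eqref{eq:ground} by the maximum principle.

\begin{proof}[Proof of Theorem~\ref{theorem:standing}]
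Fix $\theta>0$ with $1+4\theta<p(1-\theta)$, and put
\[
C_1=(q+1+qe^2)\|Q\|_{L^\infty}^{2q}+1,\qquad
r=\frac1{8C_1},\qquad\Lambda=4C_1,\qquad t_0=0.
\]
This fixes $\Omega$, and $e^{z-r}=e^{it}$ for $z=z(t)$. The parameter $S$ will
be large, and all constants below are independent of $S$. For $\nu\geqslant0$
let $X_\nu$ be the space of those $w\in X$ for which
\[
[w]_\nu=\sup_{\Omega\times\R^n}e^{\nu\Phi_S}|w|<\infty.
\]
For fixed $\nu\geqslant0$ and large $S$, \eqref{eq:modulus} and
Lemma~\ref{lemma:weight} give
\begin{equation}
[\I f]_\nu\leqslant C[f]_{\nu+\theta}.
\label{eq:Iweight}
\end{equation}

\emph{The approximate solution.} For $S\geqslant4$ let $f_S$ be equal to $Q^p$
for $|x|<S/4$ and to $0$ elsewhere. Put
\[
Q_S=Y*f_S,\qquad m_S=\int_{\R^n}f_S(y)e^{y_1}dy.
\]
Then $Q_4\leqslant Q_S\leqslant Q$, and $Q_S\to Q$ uniformly as $S\to\infty$.
By \eqref{eq:QY} we have $Q_4\geqslant C^{-1}e^{-(1+\theta)|x|}$ and
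$C^{-1}\leqslant m_S\leqslant C$. If $|x|\geqslant S/4$, the functions
$Y(x-y)$ and $Y(x)e^{y_1}$ of $y$ are annihilated by $1-\Delta$ in $|y|<S/4$
and agree at the origin. So they have the same spherical means, and
$Q_S(x)=m_SY(x)$. Define
\[
P=e^{z-r}Q_S-m_Se^{-r-S}K_{S+z}*Y.
\]
The second term solves the heat equation, so that
$(\p_z-\Delta)P=e^{z-r}f_S$. That term is bounded by $Ce^{-S}$, and hence
\begin{equation}
P\longrightarrow e^{z-r}Q\quad\text{uniformly in}\quad\Omega\times\R^n.
\label{eq:Plimit}
\end{equation}
For large $S$ we also have
\begin{equation}
C^{-1}e^{-(1+\theta)\Phi_S}\leqslant|P|\leqslant Ce^{-(1-\theta)\Phi_S}
\quad\text{in}\quad\Omega\times\R^n.
\label{eq:P}
\end{equation}
Indeed, for $|x|\leqslant S/4$ this follows from the bounds for $Q_S$, because
$\Phi_S=|x|$ and $e^{-S}\leqslant e^{-S/2}e^{-2|x|}$ there. For
$|x|\geqslant S/4$, Cauchy's theorem gives
\[
e^{-S-z}K_{S+z}*Y=\int_0^\infty e^{-(S+z+\sigma)}K_{S+z+\sigma}\,d\sigma
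=Y-Y_{S+z}.
\]
Thus $P=m_Se^{z-r}Y_{S+z}$ there, and Lemma~\ref{lemma:tail} applies.

Put $W=(PP^*)^q$ and $E=WP-e^{z-r}f_S$. By \eqref{eq:Plimit} we have
$W\to Q^{2q}$ and $E\to0$, uniformly for $z\in\Omega$ and $x$ in bounded sets.
By \eqref{eq:P} and \eqref{eq:QY},
\begin{equation}
|WP|+|E|\leqslant Ce^{-(1+4\theta)\Phi_S}.
\label{eq:WP}
\end{equation}
Set $\mu=1+\theta$. Since $\Phi_S\geqslant|x|$, we conclude that
\begin{equation}
[E]_{\mu+\theta}\longrightarrow0\quad\text{as}\quad S\to\infty.
\label{eq:E}
\end{equation}
By \eqref{eq:P} we have $\|w/P\|_X\leqslant C[w]_\mu$. In view of
\eqref{eq:factor}, the function $v=P+w$ solves \eqref{eq:complex} if $[w]_\mu$
is small and
\begin{equation}
w=\I\bigl(E+WP\,(N(1+w/P)-1)\bigr)=\I\bigl(E+\mathcal{B}w+\mathcal{R}(w)\bigr).
\label{eq:w}
\end{equation}
Here
\[
\mathcal{B}w=(q+1)Ww+q\frac{WP}{P^*}w^*
\]
is the real-linear part, and $\mathcal{R}$ is the remainder. We have
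$\mathcal{R}(0)=0$. Taylor's formula and \eqref{eq:WP} give, on a small ball
of $X_\mu$ whose radius is independent of $S$,
\begin{equation}
[\mathcal{R}(w_1)-\mathcal{R}(w_2)]_{\mu+\theta}
\leqslant C([w_1]_\mu+[w_2]_\mu)[w_1-w_2]_\mu.
\label{eq:R}
\end{equation}

\emph{The linear part.} Put $\mathcal{T}=\I\mathcal{B}$. We claim that
$1-\mathcal{T}$ has an inverse on $X_\mu$ which is bounded uniformly for large
$S$. By \eqref{eq:P} and \eqref{eq:WP}, both coefficients of $\mathcal{B}$ are
bounded by $Ce^{-3\theta\Phi_S}$. Together with \eqref{eq:Plimit}, this shows
that they converge uniformly to $(q+1)Q^{2q}$ and $qe^{2(z-r)}Q^{2q}$. For
large $S$ the sum of their supremum norms is therefore at most $C_1$. Then
\eqref{eq:thin} gives
$\|\mathcal{T}w\|_{0,\Lambda}\leqslant\frac12\|w\|_{0,\Lambda}$, and
$(1-\mathcal{T})^{-1}$ is uniformly bounded on $\mathcal{H}^0$.

If $2\leqslant m<m'\leqslant\infty$ and $1/m-1/m'=1/2n$, Young's inequality
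gives
\[
\|K_\zeta*f\|_{L^{m'}}\leqslant C|\zeta|^{-1/4}\|f\|_{L^m},\qquad\zeta\in\Omega.
\]
So $\mathcal{T}$ sends bounded holomorphic $L^m$-valued functions to bounded
holomorphic $L^{m'}$-valued ones. When $m'=\infty$, the values are continuous
in $x$. Thus $\mathcal{T}^n$ maps $\mathcal{H}^0$ into $X_0$. By
\eqref{eq:Iweight} and the decay of the coefficients, $\mathcal{T}$ maps
$X_\nu$ into $X_{\nu+\theta}$. Hence $\mathcal{T}^k$ maps $\mathcal{H}^0$ into
$X_\mu$ for some $k$ depending only on $n$ and $\theta$. All these maps, and
the inclusion $X_\mu\subset\mathcal{H}^0$, are bounded uniformly in $S$. The
claim follows from
\[
(1-\mathcal{T})^{-1}=1+\mathcal{T}+\dots+\mathcal{T}^{k-1}
+\mathcal{T}^k(1-\mathcal{T})^{-1}.
\]

\emph{The exact solution.} We rewrite \eqref{eq:w} as
$w=(1-\mathcal{T})^{-1}\I(E+\mathcal{R}(w))$. By \eqref{eq:Iweight},
\eqref{eq:E} and \eqref{eq:R}, the contraction principle provides, for large
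$S$, a solution with $[w]_\mu\leqslant C[E]_{\mu+\theta}\to0$. Then $v=P+w$
solves \eqref{eq:complex}, and
\[
0<\tfrac12|P|\leqslant|v|\leqslant\tfrac32|P|\leqslant Ce^{-(1-\theta)\Phi_S}.
\]
This gives the Gaussian bound with $b=(1-\theta)/4S$. Both $v$ and
$(vv^*)^qv$ are holomorphic with values in $L^2\cap C_0$, so
\eqref{eq:complex} shows that $v$ is holomorphic with values in $H^2$.

Finally, $v\to e^{z-r}Q$ uniformly as $S\to\infty$. Since
$|v|\leqslant Ce^{-(1-\theta)|x|}$, the convergence also takes place in
$\mathcal{H}^0$. By Cauchy's formula, $\p_zv\to e^{z-r}Q$ in $L^2$ uniformly
on $\Gamma$. On $\Gamma$ we have $\Delta v=\p_zv-|v|^{2q}v$, and therefore
$\Delta v\to e^{z-r}\Delta Q$ in $L^2$ uniformly there. Thus $u(t)=v(z(t))$
has the required properties when $S$ is large.
\end{proof}

\section{Concluding remarks}
\label{section:remarks}
Theorems~\ref{theorem:ekpv} and \ref{theorem:main} decide whether
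\eqref{eq:nls} has a nonzero solution in $C([0,T];L^2\cap C_0)$ satisfying
\eqref{eq:twotimes} for every pair with $\alpha\beta\neq4T$. For critical
pairs, Theorem~\ref{theorem:main} gives Hardy's pointwise bounds when
$p<1+4/n$, and it gives them up to a factor $e^{\eta|x|}$, with $\eta>0$
arbitrarily small, for the remaining powers. We do not know whether this
factor can be removed when $p>1+4/n$. Our argument stops because, for the
Dirac mass, $\|W(z)\|_{L^\infty}$ is of order $|z|^{-n(p-1)/4}$ near the
vertex, so that \eqref{eq:A} fails for $p\geqslant1+4/n$. Nor do we decide the
$L^2$ condition \eqref{eq:twotimes} for critical pairs.

In Theorem~\ref{theorem:density} the admissible critical pairs depend on $u^0$
and $\delta$, and in Theorem~\ref{theorem:standing} the rate $b$ depends on
$\delta$. Whether the solutions satisfying \eqref{eq:twotimes} for one fixed
pair with $\alpha\beta>4T$ are already dense is left open.

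\end{document}
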